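\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of the Gaussian free field limit\\
for isoradial dimers and triangular quadri-tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Tili\`ere proved that the height function of the critical dimer model on a
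periodic bipartite isoradial graph converges to $1/\sqrt\pi$ times the Gaussian
free field of the plane. We give a short proof that computes no moment beyond
the second. Tested against a Laplacian, the height is a real linear statistic
of the dimers, which can be written with complex coefficients and hence also
with their conjugates. When both expressions are used in the same determinant,
each of the two leading terms of the inverse Dirac operator cancels in a sum
around a single vertex. It follows that the logarithm of the Laplace transform
is asymptotically quadratic. The result on triangular quadri-tilings is then
obtained by conditioning.
\end{abstract}

\section{Introduction}

\subsection{Height fluctuations for isoradial dimer models}

\subsubsection{Isoradial dimer models}

Let $G$ be a simple planar graph with degrees at least $3$, whose faces tile the
plane and have finitely many shapes. We assume that $G$ is {\bf isoradial}: each
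face is inscribed in a unit circle whose center belongs to the closed face.
These centers are the vertices of the dual graph $G^*$, which we assume to be
bipartite, with white and black vertices. An edge $e$ of $G^*$ and its dual edge
are the diagonals of a unit rhombus, possibly flat. If $2\theta_e$ is the angle
of this rhombus at the ends of $e$, the {\bf critical weight} of $e$ is
$2\sin\theta_e$.

A {\bf dimer configuration} is a perfect matching of $G^*$, and $\II_e$ is the
indicator that it contains $e$. When $G^*$ and its coloring are doubly periodic,
$\mu$ denotes the ergodic Gibbs measure of minimal free energy for the critical
weights. We use $\mu$ only through its local statistics
(Theorem~\ref{thm:local}).

\subsubsection{Height function and Gaussian free field}

A dimer configuration determines a {\bf height function} $h$ on the vertex set
$V$ of $G$, see Section~\ref{sec:height}. Let $\K$ be the space of smooth,
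compactly supported real functions on the plane with integral zero. The
{\bf Gaussian free field} is the centered Gaussian family
$(F\vphi)_{\vphi\in\K}$ with covariance
\[
\E(\vphi,\psi)=-\frac1{2\pi}\iint\log|x-y|\,\vphi(x)\psi(y)\,dx\,dy .
\]

\subsubsection{Statement of result}

For $x\in V$, let $x^*$ be the dual face and $a(x^*)$ its area. At mesh $\eps$,
set
\[
H^\eps\vphi=\eps^2\sum_{x\in V}a(x^*)\,\vphi(\eps x)\,h(x).
\]
The following is the main theorem of \cite{dT}.

\begin{thm}\label{thm:main}
Suppose that $G^*$ and its coloring are doubly periodic. For all
$\vphi_1,\dots,\vphi_k\in\K$, the law under $\mu$ of
$(H^\eps\vphi_1,\dots,H^\eps\vphi_k)$ converges as $\eps\to0$ to that of
$\frac1{\sqrt\pi}(F\vphi_1,\dots,F\vphi_k)$.
\end{thm}

\noindent$\bullet$ The proof in \cite{dT} follows Kenyon's method of moments
\cite{Ke01}. The $k$-th moment of height increments is expanded along $k$
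disjoint paths, its limit is identified by a determinant identity, and colliding
points are estimated separately. Limits of correlations of all orders, as moments
or as cumulants, also underlie \cite{Li,GMT,CLR,BN}. The approach of \cite{BLR}
goes through spanning trees and imaginary geometry. These works cover many
situations that we do not consider.

\medskip
\noindent$\bullet$ The closest work to ours is that of Dub\'edat \cite{Du}, on
Temperleyan isoradial graphs; see also \cite{Ba}. We take from it the starting
point: pair the height with a one-form, and differentiate the determinant of the
perturbed Dirac operator. Dub\'edat then estimates the inverse of the perturbed
operator precisely near the diagonal, and obtains convergence in a stronger
topology. Here the perturbed inverse is only bounded in norm, by a geometric
series.

\medskip
\noindent$\bullet$ What makes this possible is to perturb with a form of type
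$(0,1)$ and to differentiate along a form of type $(1,0)$, both representing the
same random variable. All terms beyond the variance then contain one product of
three matrices, which is small by Lemma~\ref{lem:key}. No correlation of order
three or more is computed, and Wick's formula never appears. The continuum
mechanism is classical in physics: each chirality of a massless fermion sees only
one component of a gauge field, and gauge invariance leads to cancellations in
fermion loops \cite{Sc,KM}. We have not found the lattice argument in the
literature. The variance is obtained by the usual two-point computation
\cite{Ke01}, with oscillating terms that telescope as in \cite{dT}.

\medskip
\noindent$\bullet$ We quote two results on dimers, Theorems~\ref{thm:kenyon}
and~\ref{thm:local}. Both precede \cite{dT} and are its inputs as well. No lemma
of \cite{dT} is used.

\subsection{The case of triangular quadri-tilings}

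\subsubsection{The model}

Let $\TT$ be the triangular lattice with unit edges. Sample a lozenge tiling of
$\TT$, that is, a dimer configuration of $\TT^*$, under the measure $\mu$ of
$\TT$, and call its height function $h_2$. Drawing both diagonals of each lozenge
gives a {\bf lozenge-with-diagonals tiling} $L$. Up to scale it is an isoradial
graph with bipartite dual, in general not periodic. Given $L$, sample a dimer
configuration of $L^*$ under the measure of Theorem~\ref{thm:local}, and call its
height function $h_1$. The result is a random {\bf triangular quadri-tiling},
whose law is the measure $\PP$ of \cite{dTq,dT}. Both heights are taken to vanish
at a fixed vertex of $\TT$.

\subsubsection{Statement of result}

For $j=1,2$, put
$H_j^\eps\vphi=\frac{\sqrt3}2\eps^2\sum_{x\in V(\TT)}\vphi(\eps x)h_j(x)$.
We also recover the second result of \cite{dT}.

\begin{cor}\label{cor:quadri}
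Under $\PP$, the finite-dimensional distributions of $(H_1^\eps,H_2^\eps)$
converge to those of $\frac1{\sqrt\pi}(F_1,F_2)$, where $F_1$ and $F_2$ are
independent Gaussian free fields.
\end{cor}

\subsection{Outline of the paper}

\begin{itemize}
\item Section \ref{sec:measure}: the Dirac operator, and the two quoted results.
\item Section \ref{sec:height}: the height function and its two complex
representations.
\item Section \ref{sec:gff}: reduction to test functions that are Laplacians.
\item Sections \ref{sec:proof} and \ref{sec:quadri}: proofs of
Theorem~\ref{thm:main} and Corollary~\ref{cor:quadri}.
\end{itemize}

\section{Dirac operator and Gibbs measure}\label{sec:measure}

From here to the end of Section~\ref{sec:proof}, $G$ is either periodic as in
Theorem~\ref{thm:main}, or a fixed lozenge-with-diagonals tiling rescaled to have
unit circumradius. We identify $\RR^2$ with $\CC$, take $\eps$ small, and write
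\[
\br x=\max(1,|x|),\qquad \ell=\log(1/\eps).
\]
Implied constants may depend on $G$ and on the test functions, but not on $\eps$
or on the vertices and edges involved. A unit disc meets a bounded number of
faces of $G$. So for sums over the vertices or edges of $G$ or $G^*$ in a disc of
radius $O(1/\eps)$, uniformly in $y$,
\begin{equation}\label{eq:sums}
\sum_x1=O(\eps^{-2}),\qquad \sum_x\br{x-y}^{-1}=O(\eps^{-1}),\qquad
\sum_x\br{x-y}^{-2}=O(\ell).
\end{equation}

\subsection{Dirac operator}

An edge of $G^*$ is always written $e=wb$, with $w$ white and $b$ black. Its dual
edge is $uv$, labeled so that the face of $w$ is on the left when going from $u$
to $v$. The same letters with primes refer to an edge $e'$. For a function $\Phi$
on $V$, let $\nabla_e\Phi=\Phi(v)-\Phi(u)$, and let $z$ be the identity function.
The {\bf Dirac operator} is the matrix
\[
K(w,b)=K_e=i(u-v)=-i\,\nabla_ez ,
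\]
with $K(w,b)=0$ if $w$ and $b$ are not adjacent.

Following \cite{Ke02}, attach a number $\eta$ of modulus one to each vertex of
$G$ and of $G^*$ by requiring, in every rhombus,
\[
\eta_x=\overline{(w-x)}\,\eta_w,\qquad \eta_b=\overline{(x-b)}\,\eta_x,
\qquad x\in\{u,v\}.
\]
The two routes from $w$ to $b$ give the same factor, so $\eta$ exists and is
unique up to a global phase.

\begin{lem}\label{lem:local}\
\begin{enumerate}
\item For every edge $e$, we have
$K_e\eta_b=\overline{K_e}\,\eta_w=-i\,\nabla_e\eta$.
\item The sum of $K_e(b-w)$ over the edges at any given vertex of $G^*$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p=u-w=b-v$ and $q=v-w=b-u$. Then $|p|=|q|=1$, $K_e=i(p-q)$, $b-w=p+q$, and
\[
\eta_u=-\bar p\,\eta_w,\qquad \eta_v=-\bar q\,\eta_w,\qquad
\eta_b=\bar p\bar q\,\eta_w .
\]
The three quantities in 1 are therefore equal to $i(\bar q-\bar p)\eta_w$. Next,
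\[
K_e(b-w)=i(p^2-q^2)=-i\,\nabla_e(z-w)^2=i\,\nabla_e(z-b)^2 .
\]
The last two expressions telescope around the faces of $w$ and of $b$
respectively.
\end{proof}

\subsection{Inverse Dirac operator}

\begin{thm}[Kenyon \cite{Ke02}]\label{thm:kenyon}
The operator $K$ has a unique right inverse $K^{-1}(b,w)$ tending to zero at
infinity. It is bounded, it satisfies $K_eK^{-1}(b,w)=\theta_e/\pi$ on every edge
$e=wb$, and uniformly as $|b-w|\to\infty$,
\begin{equation}\label{eq:asym}
K^{-1}(b,w)=\frac1{2\pi}\left(\frac1{b-w}
+\frac{\eta_b\bar\eta_w}{\bar b-\bar w}\right)+O(|b-w|^{-2}).
\end{equation}
\end{thm}

This is contained in Theorems 4.1--4.3 of \cite{Ke02}, where $\eta_b\bar\eta_w$
is called $\gamma$. The value on an edge is computed in the proof of Theorem~4.2
there. For non-periodic graphs with finitely many rhombus angles, see
\cite[Section 2.4]{Ke02}. In particular, $K^{-1}(b,w)=O(\br{b-w}^{-1})$.

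\subsection{Gibbs measure}

\begin{thm}[de Tili\`ere \cite{dTq}]\label{thm:local}
There is a Gibbs measure $\mu$ on dimer configurations of $G^*$ such that, for
distinct edges $e_j=w_jb_j$,
\begin{equation}\label{eq:stat}
\EE[\II_{e_1}\cdots\II_{e_k}]
=\det\big(K_{e_i}K^{-1}(b_i,w_j)\big)_{1\le i,j\le k}.
\end{equation}
In the periodic case, it is the ergodic Gibbs measure of minimal free energy.
\end{thm}

Thus $\mu_e:=\EE\,\II_e=\theta_e/\pi$, and for all edges $e,e'$, equal or not,
\begin{equation}\label{eq:cov}
\Cov(\II_e,\II_{e'})=\delta_{ee'}\,\mu_e-K_eK_{e'}K^{-1}(b,w')K^{-1}(b',w).
\end{equation}
We shall use (\ref{eq:stat}) in its standard generating form.

\begin{lem}\label{lem:det}
Let $\Lambda$ be a finite set of vertices of $G^*$, and let $(\lambda_e)$ be
complex numbers that vanish unless both ends of $e$ are in $\Lambda$. Let $Q$ and
$M_\lambda$ be the restrictions to $\Lambda$ of the matrices $K^{-1}(b,w)$ and
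$(\exp(\lambda_{wb})-1)K(w,b)$. Then
\[
\EE\exp\Big(\sum_e\lambda_e\II_e\Big)=\det(I+M_\lambda Q).
\]
\end{lem}

\begin{proof}
Put $U(e,w')=(\exp(\lambda_e)-1)K_eK^{-1}(b,w')$, and let $J(w',e)$ be the
indicator that $w'$ is the white end of $e$, all indices being taken in $\Lambda$.
Expand $\prod_e(1+(\exp(\lambda_e)-1)\II_e)$. By (\ref{eq:stat}), its expectation
is the sum of the principal minors of $UJ$. This sum is
$\det(I+UJ)=\det(I+JU)$, and $JU=M_\lambda Q$.
\end{proof}

\section{Height function}\label{sec:height}

\subsection{Definition}

Fix $v_0\in V$. The {\bf height function} is defined by
\[
h(v_0)=0,\qquad \nabla_eh=\II_e-\theta_e/\pi=\II_e-\mu_e .
\]
This is consistent, because $\II_e$ and $\theta_e/\pi$ both sum to one around
each vertex of $G^*$. Note that $\EE\,h(x)=0$ for all $x$.

\subsection{Two representations}

Let $f$ be smooth, real and compactly supported. Set $g=-2i\,\partial_zf$, so
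that the exterior derivative of $g\,dz$ is $\Delta f$ times the area form. Define
\[
X=\sum_{x\in V}h(x)\int_{\eps x^*}\Delta f,\qquad\qquad
\alpha_e=\int_{\eps w}^{\eps b}g\,dz ,
\]
the second integral being along the segment.

\begin{lem}\label{lem:two}
$\displaystyle X=\sum_e\alpha_e(\II_e-\mu_e)=\sum_e\bar\alpha_e(\II_e-\mu_e)$.
\end{lem}

\begin{proof}
Apply Stokes' formula in each face $\eps x^*$. The edge from $w$ to $b$ has $v^*$
on its left and $u^*$ on its right, so $X=\sum_e\alpha_e\nabla_eh$. The second
equality holds because $X$ is real.
\end{proof}

The coefficients $\alpha_e$ vanish outside a disc of radius $O(1/\eps)$, and
\begin{equation}\label{eq:alpha}
\alpha_e=\eps\,g(\eps w)(b-w)+O(\eps^2)=\eps\,g(\eps b)(b-w)+O(\eps^2).
\end{equation}

\section{Gaussian free field of the plane}\label{sec:gff}

The only property of the free field that we need is that Laplacians are dense
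among test functions.

\begin{lem}\label{lem:dense}
For every $\vphi\in\K$ and $\delta>0$, there is a smooth, real, compactly
supported $f$ such that $\psi=\vphi-\Delta f$ satisfies
$\E(\psi,\psi)\le\delta^2$.
\end{lem}

\begin{proof}
Let $P=\frac1{2\pi}\log|\cdot|*\vphi$, so that $\Delta P=\vphi$. Since
$\int\vphi=0$, we have $P=O(|z|^{-1})$ and $\nabla P=O(|z|^{-2})$ at infinity.
Take $f(z)=\chi(z/R)P(z)$, where $\chi$ is smooth, equal to $1$ for $|z|\le1$ and
to $0$ for $|z|\ge2$. For large $R$, the function $\psi$ is $O(R^{-3})$ and is
supported in $R\le|z|\le2R$. As $\frac1{2\pi}\log|\cdot|*\Delta f=f$, we get
$\E(\psi,\psi)=-\int\psi\,(P-f)=O(R^{-2})$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Section~\ref{sec:cov} computes the limiting covariance. Section~\ref{sec:laplace}
shows, independently of that computation, that $X$ is close to Gaussian. The two
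are combined in Section~\ref{sec:end}.

\subsection{Covariance formula}\label{sec:cov}

\begin{lem}\label{lem:height}
There are functions $c,c'$ on $V$, both $O(\log(2+|x|))$ at $x$, such that
\[
\EE[h(x)h(y)]=-\frac1{2\pi^2}\log\br{x-y}+c(x)+c'(y)+O(\br{x-y}^{-1}).
\]
\end{lem}

\begin{proof}
Let $d=u-u'$ be large. Insert (\ref{eq:asym}) in (\ref{eq:cov}) and use part 1 of
Lemma~\ref{lem:local}:
\begin{align*}
\EE[\nabla_eh\,\nabla_{e'}h]
&=\frac{K_eK_{e'}}{4\pi^2}
\left(\frac1d+\frac{\eta_b\bar\eta_{w'}}{\bar d}\right)
\left(\frac1d+\frac{\eta_{b'}\bar\eta_w}{\bar d}\right)+O(|d|^{-3})\\
&=\frac1{2\pi^2}\re\left(-\frac{\nabla_ez\,\nabla_{e'}z}{d^2}
+\frac{\nabla_e\eta\,\nabla_{e'}\bar\eta}{|d|^2}\right)+O(|d|^{-3}).
\end{align*}
Since $\partial_x\partial_y\log(x-y)=(x-y)^{-2}$, this says that the function
\[
D(x,y)=\EE[h(x)h(y)]+\frac1{2\pi^2}\log\br{x-y}
-\frac{\re(\eta_x\bar\eta_y)}{2\pi^2\br{x-y}^2}
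\]
satisfies $\nabla_e\nabla_{e'}D=O(\br{u-u'}^{-3})$, where $\nabla_e$ acts on $x$
and $\nabla_{e'}$ on $y$. For bounded $d$ this estimate is trivial.

We integrate it twice, using the following fact for $k=3$ and $k=2$. Uniformly in
the point $o$,
\begin{equation}\label{eq:int}
\nabla_e\Phi=O(\br{u-o}^{-k})\ \text{ for all }e
\quad\Longrightarrow\quad
\Phi(x)=\mathrm{const}+O(\br{x-o}^{1-k}).
\end{equation}
Indeed, two vertices of the region $r\le\br{x-o}\le4r$ are joined in it by a curve
of length $O(r)$. The boundaries of the faces met by this curve contain a path of
$O(r)$ edges between the two vertices. So $\Phi$ oscillates by $O(r^{1-k})$ on the
region, and (\ref{eq:int}) follows by summing over $r=1,2,4,\dots$

First, (\ref{eq:int}) in the variable $y$ gives
$D(v,y)-D(u,y)=c_e+O(\br{u-y}^{-2})$ for each $e$. Hence
$c(x)=\lim_{y\to\infty}(D(x,y)-D(v_0,y))$ exists, and $c_e=\nabla_ec$. Second,
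(\ref{eq:int}) applied to $x\mapsto D(x,y)-c(x)$ gives
$D(x,y)=c(x)+c'(y)+O(\br{x-y}^{-1})$, which is the stated formula. The bounds on
$c$ and $c'$ follow by taking $y=v_0$ or $x=v_0$, since $h(v_0)=0$.
\end{proof}

Call a family of real weights $m=(m_x)_{x\in V}$, depending on $\eps$, a
{\bf discretization} of $\vphi\in\K$ if it is supported in $|x|=O(1/\eps)$ and
\[
m_x=O(\eps^2),\qquad \sum_xm_x=O(\eps),\qquad
\sum_xm_x\delta_{\eps x}\longrightarrow\vphi(x)\,dx\ \text{ weakly}.
\]
This notion is stable under linear combinations. The weights
$\int_{\eps x^*}\vphi$ are an example. So are the weights
$\eps^2a(x^*)\vphi(\eps x)$, which differ from them by $O(\eps^3)$. We write
$(m,h)=\sum_xm_xh(x)$.

\begin{prop}\label{prop:var}
If $m$ is a discretization of $\vphi$, then
$\EE[(m,h)^2]\to\frac1\pi\E(\vphi,\vphi)$.
\end{prop}

\begin{proof}
Sum Lemma~\ref{lem:height} against $m_xm_y$. The terms $c$ and $c'$ contribute
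$O(\eps\ell)$, and the error term contributes $O(\eps)$ by (\ref{eq:sums}).
Replacing $\log\br{x-y}$ by $\log\max(\eps,|\eps x-\eps y|)$ adds a constant to the
kernel, which costs $O(\eps^2\ell)$. For fixed $\delta>\eps$, replacing the latter
by $\log\max(\delta,|\eps x-\eps y|)$ costs $O(\delta^2)$. This last kernel is
continuous, so weak convergence applies. Let $\eps\to0$, then $\delta\to0$.
\end{proof}

\subsection{Laplace transform}\label{sec:laplace}

Let $f$, $g$, $X$ and $\alpha$ be as in Section~\ref{sec:height}.

\begin{prop}\label{prop:laplace}
There is $t_0>0$, independent of $\eps$, such that uniformly for real $|t|\le t_0$,
\[
\frac d{dt}\log\EE[\exp(tX)]=t\,\EE[X^2]+O(\eps\ell^2).
\]
\end{prop}

Let $\Lambda$ be the set of vertices of $G^*$ in a disc of radius $O(1/\eps)$
containing all edges with $\alpha_e\ne0$, and let $Q$ be the restriction of
$K^{-1}$ to $\Lambda$. For $|t|\le1$, define two matrices supported on edges:
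\[
A(w,b)=K_e\,\alpha_e\exp(t\bar\alpha_e),\qquad
M(w,b)=K_e\big(\exp(t\bar\alpha_e)-1\big).
\]
Their entries are $O(\eps)$, so that $AQM$ has entries $O(\eps^2\br{w-b}^{-1})$.
The whole argument rests on gaining one more power.

\begin{lem}\label{lem:key}
$(AQM)(w,b)=O(\eps^2\br{w-b}^{-2})$ for all white $w$ and black $b$ in $\Lambda$.
\end{lem}

\begin{proof}
By (\ref{eq:alpha}) and the two parts of Lemma~\ref{lem:local},
\begin{align*}
\sum_{b'\sim w}A(w,b')
&=\eps\,g(\eps w)\sum_{b'\sim w}K(w,b')(b'-w)+O(\eps^2)=O(\eps^2),\\
\sum_{w'\sim b}\bar\eta_{w'}M(w',b)
&=t\eps\,\overline{g(\eps b)}\,\bar\eta_b
\sum_{w'\sim b}\overline{K(w',b)(b-w')}+O(\eps^2)=O(\eps^2).
\end{align*}
We may assume that $d=w-b$ is large. By (\ref{eq:asym}),
\[
(AQM)(w,b)=\frac1{2\pi}\sum_{b'\sim w}\sum_{w'\sim b}A(w,b')
\left(\frac1d+\frac{\eta_{b'}\bar\eta_{w'}}{\bar d}+O(|d|^{-2})\right)M(w',b).
\]
Sum the first term over $b'$ and the second over $w'$. The total is
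$O(\eps^3|d|^{-1}+\eps^2|d|^{-2})$, and $\eps=O(|d|^{-1})$ in $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:laplace}]
Write $\|\cdot\|$ for the operator norm on square-summable vectors, and
$\|\cdot\|_\HS$ for the Hilbert--Schmidt norm. The operator norm is at most the
largest absolute sum of a row or a column. So (\ref{eq:sums}) and
Lemma~\ref{lem:key} give
\[
\|M\|=O(|t|\eps),\qquad \|Q\|=O(\eps^{-1}),\qquad
\|Q\|_\HS^2=O(\eps^{-2}\ell),\qquad \|AQM\|=O(\eps^2\ell).
\]
Choose $t_0\le1$ such that $\|MQ\|\le\frac12$ for $|t|\le t_0$. Then
$\|(I+MQ)^{-1}\|\le2$.

Take $\lambda_e=s\alpha_e+t\bar\alpha_e$, with $s$ real. By Lemma~\ref{lem:two},
$\sum_e\lambda_e(\II_e-\mu_e)=(s+t)X$, so Lemma~\ref{lem:det} reads
\[
\EE[\exp((s+t)X)]\,\exp\Big(\sum_e\lambda_e\mu_e\Big)=\det(I+M_\lambda Q).
\]
At $s=0$ we have $M_\lambda=M$ and $\partial_sM_\lambda=A$. The logarithmic
derivative in $s$ at $0$ is therefore
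\begin{align*}
\frac d{dt}\log\EE[\exp(tX)]+\sum_e\alpha_e\mu_e
&=\tr\big[AQ(I+MQ)^{-1}\big]\\
&=\tr(AQ)-\tr(AQMQ)+\tr\big[(AQM)\,QMQ\,(I+MQ)^{-1}\big].
\end{align*}
The last trace has modulus at most
$2\,\|AQM\|\,\|M\|\,\|Q\|_\HS^2=O(\eps\ell^2)$. In the other two, expand the
exponentials and use (\ref{eq:sums}):
\begin{align*}
\tr(AQ)&=\sum_e\alpha_e\mu_e+t\sum_e\alpha_e\bar\alpha_e\mu_e+O(\eps),\\
\tr(AQMQ)&=t\sum_{e,e'}\alpha_e\bar\alpha_{e'}K_eK_{e'}K^{-1}(b,w')K^{-1}(b',w)
+O(\eps\ell).
\end{align*}
By (\ref{eq:cov}), the coefficient of $t$ in their difference is
$\sum_{e,e'}\alpha_e\bar\alpha_{e'}\Cov(\II_e,\II_{e'})$. By Lemma~\ref{lem:two},
this is $\EE[X^2]$.
\end{proof}

\subsection{End of the proof}\label{sec:end}

\begin{prop}\label{prop:char}
If $m$ is a discretization of $\vphi\in\K$, then
\[
\EE[\exp(i(m,h))]\longrightarrow\exp\Big(-\frac1{2\pi}\E(\vphi,\vphi)\Big).
\]
\end{prop}

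\begin{proof}
Fix $\delta>0$, take $f$ as in Lemma~\ref{lem:dense}, and let $X$ be the
corresponding variable. Put $Y=(m,h)$, $\sigma^2=\frac1\pi\E(\vphi,\vphi)$ and
$\sigma_f^2=\frac1\pi\E(\Delta f,\Delta f)$. Proposition~\ref{prop:var} applies to
$Y$, $X$ and $Y-X$, and gives
\[
\|Y\|_{L^2}\to\sigma,\qquad \|X\|_{L^2}\to\sigma_f,\qquad
\lim\|Y-X\|_{L^2}\le\delta .
\]
In particular $|\sigma-\sigma_f|\le\delta$. Integrating
Proposition~\ref{prop:laplace} yields
$\EE[\exp(tX)]\to\exp(\sigma_f^2t^2/2)$ for $|t|\le t_0$. Convergence of Laplace
transforms on a neighborhood of zero implies convergence in law \cite{Cu}, so
$\EE[\exp(iX)]\to\exp(-\sigma_f^2/2)$. The functions $\exp(is)$ and $\exp(-s^2/2)$
are $1$-Lipschitz on $\RR$, hence
\[
\limsup_{\eps\to0}\big|\EE[\exp(iY)]-\exp(-\sigma^2/2)\big|\le2\delta .
\]
Since $\delta$ is arbitrary, this proves the claim.
\end{proof}

Apply Proposition~\ref{prop:char} to $m_x=\eps^2a(x^*)\vphi(\eps x)$, where
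$\vphi$ is an arbitrary real linear combination of $\vphi_1,\dots,\vphi_k$. The
characteristic function of $(H^\eps\vphi_1,\dots,H^\eps\vphi_k)$ converges to that
of $\frac1{\sqrt\pi}(F\vphi_1,\dots,F\vphi_k)$, and Theorem~\ref{thm:main} follows
from L\'evy's continuity theorem.\qed

\section{Proof of Corollary \ref{cor:quadri}}\label{sec:quadri}

Let $\vphi,\psi\in\K$. Fix a lozenge-with-diagonals tiling $L$, and give weight
$\frac{\sqrt3}2\eps^2\vphi(\eps x)$ to the vertices $x$ of $\TT$ and weight zero to
the centers of the lozenges. These weights form a discretization of $\vphi$ on
$L$. Normalizing the circumradius to one only multiplies $\eps$ by a constant, so
Proposition~\ref{prop:char} gives, for every $L$,
\[
\EE\big[\exp(iH_1^\eps\vphi)\mid L\big]\longrightarrow
\exp\Big(-\frac1{2\pi}\E(\vphi,\vphi)\Big).
\]
By bounded convergence, this also holds in mean. The variable $H_2^\eps\psi$ is a
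function of $L$, and Proposition~\ref{prop:char} for the graph $\TT$ applies to it.
Therefore
\begin{align*}
\EE\big[\exp(iH_1^\eps\vphi+iH_2^\eps\psi)\big]
&=\exp\Big(-\frac1{2\pi}\E(\vphi,\vphi)\Big)\,\EE\big[\exp(iH_2^\eps\psi)\big]+o(1)\\
&\longrightarrow\exp\Big(-\frac1{2\pi}\E(\vphi,\vphi)-\frac1{2\pi}\E(\psi,\psi)\Big).
\end{align*}
The limit is the joint characteristic functional of $\frac1{\sqrt\pi}(F_1,F_2)$,
and we conclude by linearity as above. No uniformity in $L$ is needed.\qed

\end{document}
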